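\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\s{\sigma}
\def\b{\mathrm{b_1}}
\def\eps{\varepsilon}
\def\tb{\overline{\mathrm{tb}}}
\def\Kh{\mathrm{Kh}}
\def\Hom{\mathrm{Hom}}
\def\lk{\mathrm{lk}}

\begin{document}
\title{A sharp signature-type bound for all positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positive braids, signature, non-orientable surfaces, Khovanov homology, Thurston--Bennequin number}
\subjclass[2020]{57K10, 57K18, 57K33}

\begin{abstract}
Feller conjectured that the absolute value of the signature of a non-trivial positive braid knot exceeds its genus. This holds on four strands, but was recently found to fail on five. We prove the conjectured inequality, on any number of strands, for Ballinger's counterpart of the signature in Khovanov homology. For an arbitrary knot, we bound this invariant from below by half the Thurston--Bennequin number. This gives a Thurston--Bennequin inequality for non-orientable surfaces in the four-ball. It also shows that the conjecture holds for the classical signature up to twice the non-orientable four-genus. Examples show that the slopes in the first three of these bounds are optimal.
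\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the relation between positivity of links and the unoriented surfaces they bound. Let $\s(L)$ be the signature of a link $L$, with the convention that the positive trefoil has signature $-2$, and let $\b(L)$ be the least first Betti number of a Seifert surface for $L$. Feller~\cite{Fe1} conjectured that
\begin{equation}\label{eq:conj}
-\s(L)>\frac{\b(L)}{2}
\end{equation}
whenever $L$ is the closure of a positive braid and is not an unlink. For a knot $K$ of genus $g(K)$, this reads $-\s(K)>g(K)$. He proved~\eqref{eq:conj} for $4$--braids~\cite{Fe2}. In a recent preprint, Stanggassinger~\cite{St} gives computer-verified counterexamples on five and six strands.

We show that the factor $\frac12$ is nevertheless correct, for all positive knots, once the signature is replaced by a smooth invariant that treats unoriented surfaces in the same way. Let $S\subset B^4$ be a smooth connected surface, orientable or not, with boundary $L$ and normal Euler number $e(S)$. By the work of Gordon and Litherland~\cite{GL},
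\begin{equation}\label{eq:GL}
\left|-\s(L)+\frac{e(S)}{2}\right|\leq \b(S).
\end{equation}
Ballinger~\cite{Ba} extracted from Khovanov homology a concordance invariant $t$ of knots that satisfies
\begin{equation}\label{eq:Ba}
\left|t(K)+\frac{e(S)}{2}\right|\leq \b(S).
\end{equation}
It agrees with $-\s$ on alternating knots. Throughout, $t$ denotes the version over the field with two elements defined in Section~\ref{sec:setup}. We write $\tb(L)$ for the maximal Thurston--Bennequin number of a Legendrian representative of $L$.

\begin{thm}\label{thm:t}
Every knot $K$ satisfies
\[t(K)\geq\frac{\tb(K)+1}{2}.\]
In particular, $t(K)\geq g(K)$ for every positive knot. If $K$ is the closure of a positive braid and is not the unknot, then
\[t(K)>g(K).\]
\end{thm}

The geometric form of this result is a Thurston--Bennequin inequality that does not require orientability.

\begin{thm}\label{thm:TB}
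Let $L$ be an oriented link with $k$ components. For every smooth connected surface $S\subset B^4$ with unoriented boundary $L$,
\[\tb(L)+k\leq 2\b(S)-e(S).\]
\end{thm}

In view of~\eqref{eq:GL}, conjecture~\eqref{eq:conj} predicts an inequality for every surface bounded by a positive braid link. This prediction is true for smooth connected surfaces.

\begin{corollary}\label{cor:pos}
Let $L$ be a non-split positive link, and let $S\subset B^4$ be a smooth connected surface with unoriented boundary $L$. Then
\[\b(S)-\frac{e(S)}{2}\geq\frac{\b(L)}{2}.\]
The inequality is strict if $L$ has more than one component or is a non-trivial positive braid knot.
\end{corollary}

We also obtain information about the classical signature. Let $\gamma_4(K)$ be the least first Betti number of a smooth connected surface in $B^4$, orientable or not, with boundary $K$. For hyperbolic $K$, let $\mathrm{vol}(K)$ be the volume of the complement and $\mathrm{inj}(K)$ the infimum of its injectivity radius outside a maximal cusp.

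\begin{corollary}\label{cor:sig}
Every knot $K$ satisfies
\[-\s(K)\geq \frac{\tb(K)+1}{2}-2\gamma_4(K).\]
In particular, $-\s(K)\geq g(K)-2\gamma_4(K)$ for positive knots. There is a universal constant $C$ such that all hyperbolic positive knots satisfy
\[-\s(K)\geq g(K)-2-C\,\frac{\mathrm{vol}(K)}{\mathrm{inj}(K)^{3}}.\]
\end{corollary}

We compare these statements with earlier work. Rudolph~\cite{Ru1} showed that non-trivial positive braid links have negative signature. Linear bounds for positive braids were found by Feller, with factor $\frac1{100}$ and then $\frac18$~\cite{Fe1,Fe2}. Greene and Liechti~\cite{GrLi} improved the factor to $\frac14$. For positive links, Baader, Dehornoy, and Liechti~\cite{BDL} obtained the factor $\frac1{24}$. In Theorem~\ref{thm:t} and Corollary~\ref{cor:pos} the factor is $\frac12$, there is no restriction on the number of strands, and the factor cannot be improved; see Section~\ref{sec:examples}.

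For oriented surfaces, Rudolph's slice-Bennequin inequality~\cite{Ru2} gives $\tb(L)\leq-\chi(S)$. Without orientability, the coefficient $2$ in Theorem~\ref{thm:TB} is unavoidable. Earlier lower bounds for $\gamma_4$ that compare the signature with a smooth invariant are due to Batson~\cite{Bat}, to Ozsv\'ath, Stipsicz, and Szab\'o~\cite{OSS}, and to Ballinger~\cite{Ba}. The bound in Corollary~\ref{cor:sig} needs only a Legendrian front and a signature.

\begin{remark}
We do not determine the optimal factor for the classical signature of positive braids, and we do not improve the factor of~\cite{GrLi}. Corollary~\ref{cor:sig} says that a large failure of~\eqref{eq:conj} forces a large non-orientable four-genus.
\end{remark}

The proofs rest on the position of two lines in Khovanov homology $\Kh^{h,q}$. The class that defines $t(K)$ lies on the line $q=3h-1$, at $h=t(K)$. By a theorem of Ng~\cite{Ng}, there is no homology below the line $q=h+\tb(K)$. The lines meet at $h=\frac12(\tb(K)+1)$, and this is the source of the factor $\frac12$. For the strict inequality, we show that positive braids have no homology on Ng's line outside degree $h=0$.

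\begin{prop}\label{prop:braids}
Let $\beta$ be a positive braid of length $l$ on $n$ strands. If $q-h\leq l-n$ and $(h,q)\neq(0,l-n)$, then $\Kh^{h,q}(\widehat\beta)=0$.
\end{prop}

The invariant $t$ and inequality~\eqref{eq:Ba} are Ballinger's. They build on Rasmussen's spectral sequence $E(-1)$~\cite{Ra}, and on the observation of Khovanov and Rozansky~\cite{KR2} that a crossing becomes a virtual crossing when the homological grading is collapsed. Since we need the exact bidegree of the relevant class and an extension to links, we give a complete construction in Sections~\ref{sec:setup} and~\ref{sec:surfaces} and the appendix. Our contribution is to play it against Ng's bound, together with Proposition~\ref{prop:braids}, which is proved in Section~\ref{sec:braids}.

\section{Setup: unoriented surfaces, Khovanov homology, and the invariant $t$}\label{sec:setup}

\subsection{Euler numbers}
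Surfaces in $B^4$ are compact, smooth, properly embedded, and without closed components. Let $S$ be such a surface and orient $L=\partial S$ in any way. Push $S$ off itself along a nowhere vanishing normal field. The boundary $L'$ of the push-off is oriented parallel to $L$, and we set
\[e(S)=-\lk(L,L').\]
For example, the M\"obius band bounded by the positive trefoil has $e=-6$.

Let $D$ be a diagram of $L$ with writhe $w(D)$. The number $w(D)+e(S)$ is the total twisting of the blackboard framing against $L'$, so it does not depend on the orientation of $L$. A \emph{planar saddle} exchanges the two crossingless ways of joining four points inside a disk of the diagram. The blackboard framing extends over the corresponding cobordism. Hence $w(D)+e(S)$ is unchanged if we cut off such a cobordism from $S$. The same holds for the birth or death of a crossingless circle.

\subsection{Khovanov homology}
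Let $\F=\Z/2$. We write $\Kh^{h,q}(L)$ for Khovanov homology~\cite{Kh} with coefficients in $\F$. Each circle in a resolution contributes a factor $\F[x]/(x^2)$, with $\deg 1=1$ and $\deg x=-1$. If the diagram has $c_+$ positive and $c_-$ negative crossings, a generator $y$ in a resolution with $j$ one-smoothings has
\begin{equation}\label{eq:gradings}
h=j-c_-,\qquad q=\deg y+j+c_+-2c_-.
\end{equation}
Ng~\cite{Ng} proved that the integral Khovanov homology of an oriented link $L$ vanishes for $q-h<\tb(L)$. The group $\Kh^{h,q}$ is determined by the integral groups in bidegrees $(h,q)$ and $(h+1,q)$. Therefore
\begin{equation}\label{eq:Ng}
\Kh^{h,q}(L)\neq0\quad\text{implies}\quad q-h\geq\tb(L).
\end{equation}
By Tanaka~\cite{Ta}, a link with a positive diagram with $c$ crossings and $n$ Seifert circles has $\tb=c-n$. With Seifert's algorithm, this gives
\begin{equation}\label{eq:Ta}
\tb(L)\geq\b(L)-1\quad\text{for all non-split positive links }L.
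\end{equation}

\subsection{Matrix factorizations}
Let $R$ be a polynomial ring over $\F$ whose variables have degree $-2$. A \emph{factorization} of $W\in R$ is a graded free $R$--module of finite rank with an endomorphism $d$ of degree $-3$ such that $d^2=W$. For $W=0$ we call it a complex. The potentials $W$ add under tensor product, and no signs are needed. We write $M\{i\}$ for $M$ with degrees raised by $i$, and $M^*=\Hom_R(M,R)$.

For a linear form $\ell$ and a quadratic form $p$, let $[\ell,p]$ be the factorization of $\ell p$ with basis $\eps_0,\eps_1$ of degrees $0,1$ and
\[d\eps_1=\ell\eps_0,\qquad d\eps_0=p\eps_1.\]
Then $[\ell,p]^*\cong[\ell,p]\{-1\}$. We use two standard facts; compare~\cite{KR1}.
\begin{itemize}
\item[(F1)] If $\ell_1,\dots,\ell_m$ are linearly independent, then the isomorphism type of $\bigotimes_i[\ell_i,p_i]$ depends only on the span of the $\ell_i$ and on $\sum_i\ell_ip_i$.
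\item[(F2)] If $\ell\neq0$, the map $[\ell,p]\otimes M\to M/\ell M$ given by $\eps_0\otimes m\mapsto m$ and $\eps_1\otimes m\mapsto0$ commutes with $d$. It is a quasi-isomorphism if the total potential is zero.
\end{itemize}
The first holds because all relations among the $\ell_i$ are Koszul relations. The second holds because the kernel $\eps_1M\oplus\ell\eps_0M$ is acyclic.

\subsection{The filtered complex of a diagram}
Let $D$ be an unoriented link or tangle diagram. Place marks on its endpoints and edges, so that each component is marked and each crossing is surrounded by four distinct marks. Let $R$ have one variable for each mark. To a crossingless arc between consecutive marks $x$ and $y$ we assign the factorization $[x+y,\,x^2+xy+y^2]$ of $x^3+y^3$.

At a crossing, label the marks $y_1,\dots,y_4$ cyclically so that the zero-smoothing joins $y_1$ to $y_2$. Set
\[s=y_1+y_2+y_3+y_4,\quad u=y_1+y_2,\quad v=y_2+y_3,\quad z=y_1+y_3=u+v.\]
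Then $\sum_iy_i^3=uvz+sp$ for a quadratic form $p$. Define
\[P_0=[s,p]\otimes[u,vz],\qquad P_1=[s,p]\otimes[v,uz],\qquad P_\times=[s,p]\otimes[z,uv].\]
By (F1), each is isomorphic to a product of two arc factorizations. The arcs are those of the zero-smoothing, those of the one-smoothing, and the two diagonals, respectively.

The \emph{saddle map} $\phi\colon P_0\to P_1$ is the identity on $[s,p]$. On the second factor it is given by
\[\phi(\eps_1)=\eps_0,\qquad\phi(\eps_0)=z\eps_1.\]
It commutes with $d$ and has degree $-1$. To the crossing we assign the cone
\[P_0\{1\}\xrightarrow{\ \phi\ }P_1\{-1\},\]
and we give its two terms the \emph{levels} $-\frac12$ and $\frac12$.

This cone is homotopy equivalent to $P_\times$. To see this, ignore the factor $[s,p]$ and use primes for the basis of the second term. The elements $\eps_1'+v\eps_1$ and $\eps_0$ span a copy of $[z,uv]$. The elements $\eps_1$ and $d\eps_1=u\eps_0+\eps_0'$ span a contractible complement.

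Let $C(D)$ be the tensor product of the factorizations of all arcs and crossings. Levels add, and $F^jC(D)$ denotes the span of the terms of level at least $j$. If $D$ is a link diagram, each mark contributes twice to the potential, so $C(D)$ is a filtered complex. We denote its homology by $H(D)$.

\begin{lemma}\label{lem:H}
Let $D$ be a diagram of a link $L$ with $k$ components.
\begin{enumerate}
\item $H(D)$ is free of rank one over $A_L=\F[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)$, with generator in degree $k$. Each mark on the $i$th component acts as $x_i$. We identify $H(D)$ with $A_L$.
\item For a planar saddle that merges two components, $\phi$ induces the module map $1\mapsto1$. For one that splits a component into the $i$th and $j$th components, it induces $1\mapsto x_i+x_j$.
\item The spectral sequence of the filtration has $E_2=\Kh(L)$. The part of level $j$ and degree $m$ is $\Kh^{h,q}(L)$ with $h=j+w(D)/2$ and $q=m+3h$.
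\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace each crossing by $P_\times$. What remains is a product of arc factorizations around $k$ circles. By (F2) we can eliminate all marks but one on each circle, which leaves $\bigotimes_i[0,x_i^2]$. Its homology is $A_L\cdot\eps_1\otimes\dots\otimes\eps_1$.

(2) Let the two links have $k'$ and $k'+1$ components. The cone of $\phi$ is the complex of a diagram with one more crossing and $k'$ components. By (1), its homology has dimension $2^{k'}$, so $\phi$ is non-zero on homology. The induced map is $R$--linear of degree $-1$. For a merge, this forces $1\mapsto1$. For a split, the image of $1$ is a non-zero linear form annihilated by $x_i+x_j$, and so equals $x_i+x_j$.

(3) By (1) and (2), $E_1$ is Khovanov's complex. Consider a generator $y$ in a resolution with $i$ one-smoothings, and let $c=c_++c_-$. It has level $i-c/2$ and degree $\deg y+c-2i$. Now compare with~\eqref{eq:gradings}.
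\end{proof}

The choices made above do not matter. By (F2), adding a mark gives a filtered map that is an isomorphism on $E_1$. Next, $\Hom_R(P_0,P_1)\cong P_0\otimes P_1\{-2\}$, where $R$ is the ring of the four marks. This is the complex of one circle, shifted by $-2$. So there is exactly one non-zero homotopy class of maps $P_0\to P_1$ of degree $-1$. The map $\phi$ represents it, since $\phi$ is non-zero modulo the variables while the differentials vanish modulo the variables. Hence the cone is independent of the labeling, up to filtered isomorphism.

For non-zero $y\in A_L$, let $f_D(y)$ be the largest $j$ such that $y$ is represented by a cycle in $F^jC(D)$. For oriented $L$, set
\[t_L(y)=f_D(y)+\frac{w(D)}{2}.\]
For a knot $K$, we have $A_K=\F[x]/(x^2)$, and we define $t(K)=t_K(x)$.

\begin{prop}\label{prop:inv}
The function $t_L$ does not depend on the diagram of $L$.
\end{prop}

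\begin{prop}\label{prop:surf}
If $S\subset B^4$ is a connected surface whose boundary $L$ has $k$ components, then
\[t_L(x_1)+\frac{e(S)}{2}\leq\b(S)-k+1.\]
For knots, the two-sided inequality~\eqref{eq:Ba} holds.
\end{prop}

These are proved in the appendix and in Section~\ref{sec:surfaces}, respectively.

\section{Proofs of Theorems~\ref{thm:t} and~\ref{thm:TB}}\label{sec:main}

Let $L$ have $k$ components, and put $h=t_L(x_1)$. The class $x_1\in H(D)$ has degree $k-2$. It gives a non-zero element of $E_\infty$ at level $f_D(x_1)$, so $E_2$ is non-zero there as well. By Lemma~\ref{lem:H}(3),
\begin{equation}\label{eq:survivor}
\Kh^{h,\,3h+k-2}(L)\neq0.
\end{equation}
With~\eqref{eq:Ng}, this gives
\begin{equation}\label{eq:key}
\tb(L)\leq 2t_L(x_1)+k-2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
The first claim is~\eqref{eq:key} for $k=1$. The second follows from it and~\eqref{eq:Ta}.

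Let $K$ be the closure of a positive braid of length $l$ on $n$ strands. By Bennequin's formula~\cite{Be}, $2g(K)=l-n+1$. Suppose that $t(K)\leq g(K)$. Then the bidegree $(h,q)=(t(K),3t(K)-1)$ in~\eqref{eq:survivor} satisfies $q-h\leq l-n$. Proposition~\ref{prop:braids} gives $h=0$ and $-1=q=l-n$. Thus $g(K)=0$, and $K$ is the unknot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TB}]
By~\eqref{eq:key} and Proposition~\ref{prop:surf},
\[\tb(L)\leq 2\bigl(\b(S)-k+1\bigr)-e(S)+k-2=2\b(S)-e(S)-k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
Theorem~\ref{thm:TB} and~\eqref{eq:Ta} give $\b(L)+k-1\leq2\b(S)-e(S)$. This proves the inequality, and its strictness for $k\geq2$. For a non-trivial positive braid knot $K$, Theorem~\ref{thm:t} and~\eqref{eq:Ba} give $g(K)<t(K)\leq\b(S)-e(S)/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sig}]
Inequalities~\eqref{eq:GL} and~\eqref{eq:Ba} give $|t(K)+\s(K)|\leq2\gamma_4(K)$. The first two claims now follow from Theorem~\ref{thm:t}. Davies, Juh\'asz, Lackenby, and Tomasev~\cite{DJLT} proved that there is a constant $C'$ such that every hyperbolic knot has an unoriented spanning surface with $|\chi|\leq C'\,\mathrm{vol}(K)\,\mathrm{inj}(K)^{-3}$. Pushing it into $B^4$ gives $\gamma_4(K)\leq1+C'\,\mathrm{vol}(K)\,\mathrm{inj}(K)^{-3}$, and the last claim follows with $C=2C'$.
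\end{proof}

\section{Proof of Proposition~\ref{prop:surf}}\label{sec:surfaces}

Saddles that merge or split components are covered by Lemma~\ref{lem:H}(2). For the remaining saddles we use a different map.

\begin{lemma}\label{lem:band}
If two knot diagrams $D_0$ and $D_1$ differ by a planar saddle, then $|f_{D_0}(x)-f_{D_1}(x)|\leq1$.
\end{lemma}

\begin{proof}
Write $C(D_i)=X\otimes P_i$, where $X$ is the factorization of the tangle outside the disk. Since both diagrams are knots, a strand of this tangle joins $y_1$ to $y_3$.

Follow this strand. On each crossingless arc, multiplication by the sum of its two marks is null-homotopic, through $\eps_0\mapsto\eps_1$, $\eps_1\mapsto0$. At each crossing, the same is true for the sum of two opposite marks, because the cone is homotopy equivalent to $P_\times$. Each of these homotopies acts on one tensor factor, and so lowers the level by at most one. Their sum is an $R$--linear map $\xi\colon X\to X$ of degree $1$ that lowers the level by at most one and satisfies
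\[d\xi+\xi d=y_1+y_3=z.\]

Let $\eta\colon P_0\to P_1$ send each basis element to the one with the same name. On the second tensor factor,
\[(d\eta+\eta d)\eps_1=(u+v)\eps_0=z\eps_0,\qquad(d\eta+\eta d)\eps_0=(uz+vz)\eps_1=z^2\eps_1.\]
So $d\eta+\eta d=z\phi$, and therefore
\[G=1\otimes\eta+\xi\otimes\phi\colon C(D_0)\to C(D_1)\]
is a chain map. It has degree zero and lowers the level by at most one.

Identify the underlying modules of $P_0$ and $P_1$ by $\eta$. Then $\phi^2=z$, and $G^2=1+z\,\xi^2\otimes1$. This is the identity modulo the variables, so $G$ is an isomorphism by Nakayama's lemma. Hence $G$ sends the class $x$ to $x$, and $f_{D_1}(x)\geq f_{D_0}(x)-1$. Exchanging $D_0$ and $D_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surf}]
Connected sum with a standard projective plane raises $\b(S)$ by one, and changes $e(S)$ by $2$ or $-2$ as we choose. The first choice leaves the claimed upper bound unchanged, and the second leaves the lower bound in~\eqref{eq:Ba} unchanged. So we may assume that $S$ is non-orientable. Set $r=\b(S)-k+1$.

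After an isotopy, $S$ has the following movie, read from $L$ towards the center of $B^4$; compare~\cite{Ka,OSS}.
\begin{enumerate}
\item Births of split unknots.
\item Band moves that merge components, until a knot remains.
\item $r$ band moves, each from a knot to a knot.
\item Band moves that split components, ending in an unlink.
\item Deaths of all components.
\end{enumerate}
To arrange this, order the critical points by index and make the bands disjoint. Since $S$ is connected, some of the bands join all the circles in the pattern of a tree; perform these first. Choose the bands of step (4) in the same way, starting from the other end. The remaining $r$ bands form a non-orientable cobordism between two knots. As in the classification of surfaces, band slides turn them into twisted bands whose feet do not interleave.

At a regular stage of the movie, let $L'$ be the link, $D'$ a diagram of it, and $S'$ the part of $S$ that remains. For non-zero $y\in A_{L'}$, set
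\[\nu(y)=t_{L'}(y)+\frac{e(S')}{2}=f_{D'}(y)+\frac{w(D')+e(S')}{2}.\]
This is independent of the diagram by Proposition~\ref{prop:inv}, and it is independent of the orientation. For each band move we may choose a diagram in which it is a planar saddle. Then $w(D')+e(S')$ does not change during the move.

We follow the class $x_1\in A_L$ through the movie. Adding a crossingless circle tensors the filtered homology with $\F[x]/(x^2)$ in level zero, so step (1) preserves $\nu$. Saddle maps preserve the filtration, so they do not decrease $\nu$. By Lemma~\ref{lem:H}(2), step (2) carries our class to $x$. In step (3), $\nu(x)$ drops by at most $r$, by Lemma~\ref{lem:band}. Step (4) carries $x$ to the product of all variables of the unlink, which is non-zero. Using a crossingless diagram, we see that $\nu=0$ for every non-zero class of this unlink. Altogether, $\nu(x_1)\leq r$ for $L$, as claimed.

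If $L$ is a knot, we also run the movie backwards, starting with the class $x_1$ of the unlink. The reverse of step (4) carries it to $x$. The reverse of step (3) lowers $\nu(x)$ by at most $r$. The reverse of step (2) carries $x$ to the product of all variables of the split union of $L$ with an unlink. This product has the same value of $\nu$ as the class $x\in A_L$. Hence $\nu(x)\geq-r$ for $L$, which gives~\eqref{eq:Ba}.
\end{proof}

\section{Proof of Proposition~\ref{prop:braids}}\label{sec:braids}

We denote the standard generators of the braid group by $a_1,\dots,a_{n-1}$.

\begin{proof}[Proof of Proposition~\ref{prop:braids}]
We use induction on $l+n$. The case $n=1$ is clear, so let $n\geq2$. By Tits' solution of the word problem in the symmetric group, braid relations turn any positive word into one of two forms. If the word is reduced in the symmetric group, we can arrange that $a_{n-1}$ occurs at most once. If it is not, we can arrange that it contains a square $a_i^2$.

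If $a_{n-1}$ does not occur, then $\widehat\beta$ is the split union of an unknot and the closure of a positive $(n-1)$--braid of length $l$. If $a_{n-1}$ occurs once, then $\widehat\beta$ is the closure of a positive $(n-1)$--braid of length $l-1$. In both cases the claim follows by induction.

Otherwise, after conjugation, $\beta=\alpha a_i^2$ for a positive word $\alpha$. For $j=0,1,2$, let $D_j$ be the closure diagram of $\alpha a_i^j$. Let $E$ and $E'$ be obtained from $D_1$ and $D_2$, respectively, by giving the last crossing its one-smoothing.

For a diagram $D$, let $\langle D\rangle$ be Khovanov's complex without the shifts by $c_\pm$ in~\eqref{eq:gradings}. Write $(h,q')$ for its bigrading and set $\kappa=q'-h$. The claim for $D_j$ says that the homology of $\langle D_j\rangle$ in the range $\kappa\leq-n$ lies in bidegree $(0,-n)$. The chain group in this bidegree is spanned by the element $\mathbf{x}$ that labels every Seifert circle by $x$. This element is a cycle, since each crossing joins two different Seifert circles. By induction, the claim holds for $D_0$ and $D_1$.

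There are short exact sequences
\[0\to\langle E\rangle\to\langle D_1\rangle\to\langle D_0\rangle\to0,\qquad
0\to\langle E'\rangle\to\langle D_2\rangle\to\langle D_1\rangle\to0.\]
The inclusions raise both $h$ and $q'$ by one, and the projections preserve both. So these maps preserve $\kappa$, and the connecting maps lower $\kappa$ by one.

Consider a homology class of $\langle E\rangle$ with $\kappa\leq-n-1$. Its image in the homology of $\langle D_1\rangle$ is zero. So it comes from a class of $\langle D_0\rangle$ with $\kappa\leq-n$, that is, from a multiple of $\mathbf{x}$. But $\mathbf{x}$ lifts to a cycle of $\langle D_1\rangle$, so the connecting map kills it. Hence the homology of $\langle E\rangle$ lies in the range $\kappa\geq-n$.

The diagram $E'$ is $E$ with a negative kink, whose one-smoothing splits off a circle. Its homology is that of $\langle E\rangle$ with $(h,q')$ raised by $(1,2)$, so it lies in the range $\kappa\geq-n+1$. By the second sequence, the homology of $\langle D_2\rangle$ injects into that of $\langle D_1\rangle$ in the range $\kappa\leq-n$. This proves the claim for $D_2$.
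\end{proof}

\section{Sharpness of the bounds: examples}\label{sec:examples}

Our first family is a variant of the extremal $4$--braids of~\cite{Fe2}.

\begin{prop}\label{prop:sharp}
For odd $m\geq1$, let $K_m$ be the closure of $(a_2a_1a_3a_2)^ma_1$. Then $K_m$ is a knot of genus $2m-1$, and
\[g(K_m)+1\leq t(K_m)\leq g(K_m)+3.\]
Moreover, $K_m$ bounds a connected surface $S\subset B^4$ with $e(S)=0$ and $\b(S)=g(K_m)+3$.
\end{prop}

\begin{proof}
Take the blackboard band along the standard diagram of the torus knot $T_{2,m}$ and add a positive half twist. This is a M\"obius band with boundary $K_m$ and Euler number $-(4m+2)$. The braid has length $4m+1$, so $g(K_m)=2m-1$. Inequality~\eqref{eq:Ba} gives $t(K_m)\leq2m+2$, and Theorem~\ref{thm:t} gives the lower bound. To obtain $S$, take the connected sum of the M\"obius band with $2m+1$ projective planes of Euler number $2$.
\end{proof}

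So the slopes in Theorem~\ref{thm:t} and Corollary~\ref{cor:pos} are optimal. In particular, a surface of Euler number zero bounded by a positive knot of genus $g$ has first Betti number at least $g$, and this is sharp up to an additive constant. For orientable surfaces the corresponding bound is $2g$.

\begin{example}
Let $S$ be the connected sum of a standard disk with $r$ projective planes of Euler number $2$. Its boundary is the unknot, which has $\tb=-1$. Both sides in Theorem~\ref{thm:TB} are zero for every $r$. So the coefficient of $\b(S)$ cannot be lowered.
\end{example}

\begin{example}
Let $J$ be a knot with $\tb(J)\geq0$. Take a front of $J$ with Thurston--Bennequin number zero, form $p$ vertical translates of it, and insert the braid $a_1\cdots a_{p-1}$. The result is a front of the cable $J_{p,1}$ with Thurston--Bennequin number $p-1$. For even $p$, Litherland's formula~\cite{Li} gives $\s(J_{p,1})=0$. Corollary~\ref{cor:sig} then yields
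\[\gamma_4(J_{p,1})\geq\frac p4.\]
If $J$ is the positive untwisted Whitehead double of the positive trefoil, then $\tb(J)=1$ and $J_{p,1}$ has trivial Alexander polynomial. By Freedman's theorem~\cite{FQ}, it bounds a locally flat disk. So Theorem~\ref{thm:TB} fails for locally flat surfaces.
\end{example}

\begin{example}
According to the computations in~\cite{St}, there is a positive $5$--braid of length $54$ whose $j$th power, for $j$ prime to $5$, closes to a knot with $-\s\leq\frac{184}{7}j+4$. This knot has genus $27j-2$. By Theorem~\ref{thm:t}, $t+\s\geq\frac57j-5$. Thus $t+\s$ and $\gamma_4$ grow linearly in the genus along this family of counterexamples to~\eqref{eq:conj}.
\end{example}

\appendix
\section{Proof of Proposition~\ref{prop:inv}}

For a link diagram $D$, let $F^jH(D)$ be the image of $H(F^jC(D))$ in $H(D)$. Let $\overline D$ be the mirror diagram.

\begin{lemma}\label{lem:dual}
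If $D$ has $k$ components, then $\dim F^jH(D)+\dim F^{>-j}H(\overline D)=2^k$.
\end{lemma}

\begin{proof}
Up to shifts of degree, arc factorizations are self-dual, and the dual of a saddle map is the saddle map in the other direction. So $C(D)^*\cong C(\overline D)$ up to a shift of degree, and levels change sign. Under this isomorphism, $(C(D)/F^jC(D))^*$ corresponds to $F^{>-j}C(\overline D)$.

Let $M$ be $C(D)$ or $C(D)/F^jC(D)$. Then $H(M^*)$ is finite-dimensional, because the $E_1$--term is. Let $z_1,\dots,z_N$ be the variables of $R$, and let ${}^\vee$ denote the graded dual over $\F$. Up to shifts of degree, there is the exact \v{C}ech sequence
\[0\to R\to\bigoplus_iR[z_i^{-1}]\to\dots\to R[z_1^{-1},\dots,z_N^{-1}]\to R^\vee\to0.\]
Tensor it with $M^*$. The localized terms become acyclic, since the variables act nilpotently on $H(M^*)$. We obtain an isomorphism $H(M^*)\cong H(M^*\otimes R^\vee)=H(M)^\vee$ that is natural in $M$.

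Therefore $\dim F^{>-j}H(\overline D)$ is the rank of $H(D)\to H(C(D)/F^jC(D))$. The kernel of this map is $F^jH(D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
It suffices to consider the following move from $D$ to $D'$: a crossingless tangle $T$ of $m$ arcs in a disk is replaced by a tangle diagram $T'$ that is isotopic to it relative to the boundary. The first and second Reidemeister moves are of this kind. A third Reidemeister move replaces a $3$--braid word $\alpha$ by a word $\alpha'$ for the same braid. It is obtained by inserting the trivial braid $\alpha^{-1}\alpha'$ after $\alpha$ and cancelling $\alpha\alpha^{-1}$ by second Reidemeister moves.

Mark $T$ only at its endpoints, and let $B$ be the ring of these marks. Then
\[\Hom_B(C(T),C(T'))\cong C(U)\{-m\}\]
as filtered complexes, where $U$ is $T'$ closed up by the reflection of $T$. This is a diagram of the unlink with $m$ components, and $w(U)=w(D')-w(D)$. The Khovanov homology of an unlink lies in degree $h=0$. By Lemma~\ref{lem:H}, the generator of $H(U)$ is therefore represented by a cycle in $F^{-w(U)/2}C(U)$. This cycle is a $B$--linear map
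\[\psi\colon C(T)\to F^{-w(U)/2}C(T')\]
of degree zero that commutes with $d$.

Replacing the crossings of $T'$ by $P_\times$ and eliminating the interior marks by (F2) gives a $B$--linear map $\pi\colon C(T')\to C(T)$ of degree zero. It becomes a quasi-isomorphism whenever both tangles are closed up by the same factorization. In particular, composition with $\pi$ is a quasi-isomorphism
\[\Hom_B(C(T),C(T'))\to\Hom_B(C(T),C(T)).\]
The homology of the target in degree zero is one-dimensional and spanned by the identity. So $\pi\psi$ is homotopic to the identity.

It follows that $\psi$ induces an isomorphism $H(D)\to H(D')$ of $A_L$--modules of degree zero. Under our identifications, this is the identity of $A_L$. Hence, for all $h$,
\[F^{\,h-w(D)/2}H(D)\subseteq F^{\,h-w(D')/2}H(D').\]
The same inclusions hold for $\overline D$ and $\overline{D'}$. By Lemma~\ref{lem:dual}, those give the opposite inequality between the dimensions of the two spaces above. So the spaces are equal, and $D$ and $D'$ define the same function $t_L$.
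\end{proof}

\end{document}
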